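\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\Ho{\operatorname{Ho}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\coker{\operatorname{coker}}
\newcommand\supp{\operatorname{supp}}
\newcommand\id{\operatorname{id}}
\newcommand\Lim{\operatorname{lim}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ck{\mathcal{K}}
\newcommand\cn{\mathcal{N}}
\newcommand\ct{\mathcal{T}}


\begin{document}
\title[Homotopy categories of combinatorial model categories]
{On homotopy categories of combinatorial model categories}
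\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak equivalences of a combinatorial model category form an accessible category. A question of J. Rosick\'y asks how much of this accessibility survives in the homotopy category: are cohomology theories on $\lambda$-small objects, and their transformations, representable for arbitrarily large $\lambda$? We answer it for all stable model categories whose homotopy category is compactly generated. For any regular $\lambda>2^{\aleph_0}$, each of the two representability properties holds if and only if the homotopy category is accessible, if and only if it is concrete, if and only if it is pure semisimple. For spectra, we settle all regular cardinals. In particular, the representability of all cohomology theories on countable spectra is equivalent to the continuum hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
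A combinatorial model category $\ck$ is controlled by its $\lambda$-small objects for suitable cardinals $\lambda$. Rosick\'y \cite{R2} made this precise for weak equivalences by proving that they form an accessible category, as J. H. Smith had claimed. He also showed that cofibrations have only a weaker property. One would like to know the same about the homotopy category $\Ho(\ck)$, for the sake of which the model structure is built. It need not be accessible. By Freyd \cite{F}, it need not even be concrete, i.e., admit a faithful functor to sets (see \cite{DL} for more examples). The substitute proposed in \cite{R1} is the restricted Yoneda functor
$$
E_\lambda:\Ho(\ck)\to\Ind_\lambda(\Ho(\ck)_\lambda)
$$
to the accessible category freely generated by the $\lambda$-small objects. If $\ck$ is stable, the target consists of the cohomology theories defined on these objects. Essential surjectivity of $E_\lambda$ means that all such theories are representable and fullness means the same for natural transformations. For spectra and $\lambda=\aleph_0$, both hold by the theorems of Brown \cite{Br} and Adams \cite{A}. It was asserted in \cite{R1} that, for every combinatorial $\ck$, both hold for arbitrarily large regular $\lambda$. Neeman \cite{N3} drew strong consequences from this. But the proof had a gap, and the assertion became known as Rosick\'y's question.

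The case $\lambda=\aleph_0$ is well understood (see \cite{N1}, \cite{Be} and \cite{CKN}). Bazzoni and \v S\v tov\'\i\v cek \cite{BS}, following \cite{BG}, found rings for whose derived categories $E_\lambda$ is never full, and showed that for $\Z$ it is not full when $\lambda$ is uncountable. Muro and Ravent\'os \cite{MR} developed an obstruction theory for both properties. They gave rings where essential surjectivity fails for $\aleph_2\leq\lambda<\aleph_\omega$ and they proved it for spectra and $\lambda=\aleph_1$ under the continuum hypothesis. As far as we know, it remained open which categories have these properties for large $\lambda$, whether essential surjectivity alone always holds for arbitrarily large $\lambda$, and whether it does so for spectra.

We will prove that there is a dichotomy (Theorem \ref{main}). Let $\Ho(\ck)$ be a compactly generated triangulated category. Either every object is a retract of a coproduct of compact ones, and then $\Ho(\ck)$ is accessible and all $E_\lambda$ are equivalences. Or $\Ho(\ck)$ is not concrete and, for every regular $\lambda>2^{\aleph_0}$, the functor $E_\lambda$ is neither faithful, nor full, nor essentially surjective. The bound does not depend on $\ck$, no axioms beyond ZFC are used, and the proof does not need a model. For spectra, we will show that $E_\lambda$ is essentially surjective precisely when $\lambda=\aleph_0$ or $\lambda=\aleph_1=2^{\aleph_0}$ (Theorem \ref{spectra}). The negative part of this result also holds for pointed simplicial sets. On the way, we get that the $\lambda$-pure global dimension of any ring is $0$ or $\infty$ as soon as $\lambda$ exceeds $2^{\aleph_0}$ and $\aleph_\omega$.

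Both \cite{F} and \cite{BS} use transfinite heights of elements in abelian $p$-groups. Our main construction produces such heights from one non-stabilizing sequence of compact objects. It combines Bernstein sets with two devices from module theory: adjoining sums of series along the branches of a tree (cf. \cite{ST}) and coding a linear map by four submodules (cf. \cite{Co}). The heights yield non-zero derived limits by a descent on cofinalities in the manner of Osofsky \cite{O} and Mitchell \cite{Mi}. Non-representable theories are then obtained as extensions of representable ones, an idea used for hereditary rings in \cite{CKN} and \cite{MR}.

Compact objects are essential for our argument. We do not classify the stable homotopy categories which are not compactly generated, or the unstable ones.

\section{Small objects and purity}
Throughout, $\lambda$ is an infinite regular cardinal and $X^{(J)}$ is the coproduct of $J$ copies of $X$. We follow \cite{AR} for accessible categories and \cite{N2} for triangulated ones.

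Let $\ct$ be either a compactly generated triangulated category or the category of right modules over a ring. Modules cost little extra work and will be needed in Section 6. In the triangulated case, $\ct_\lambda$ denotes the category of $\lambda$-compact objects. It is the smallest thick subcategory containing the compact objects and closed under coproducts of fewer than $\lambda$ objects. For modules, \textit{compact} means finitely presented, \textit{cone} means cokernel and $\ct_\lambda$ consists of the $\lambda$-presentable modules. In both cases, cones are weak cokernels and $\ct_\lambda$ is essentially small and closed under cones and under coproducts of fewer than $\lambda$ objects. A morphism from an object of $\ct_\lambda$ to a coproduct factorizes through fewer than $\lambda$ summands (see \cite{N2}, Chapters 3 and 4).

A sequence $Z'\to Q\to Z$ is $\lambda$-\textit{pure} if it is a part of a triangle (for modules, a short exact sequence) and each morphism $X\to Z$ with $X\in\ct_\lambda$ lifts to $Q$. For such $X$, the functor $\ct(X,-)$ takes it to a short exact sequence. A $\lambda$-\textit{pure resolution} of $Z_0$ consists of $\lambda$-pure sequences
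$$
Z_{k+1}\to Q_k\to Z_k,\qquad k\geq 0,
$$
where each $Q_k$ is a coproduct of objects of $\ct_\lambda$. Every object has one. The $\lambda$-\textit{pure projective dimension} of $Z_0$ is at most $n$ if $Z_{n+1}\to Q_n$ splits in some such resolution. The category $\ct$ is \textit{pure semisimple} if every object is a retract of a coproduct of compact objects.

\begin{defi}\label{bassdef}
A \textit{Bass sequence} is a sequence of compact objects
$$
C\xrightarrow{\ y_0\ }C_0\xrightarrow{\ t_0\ }C_1\xrightarrow{\ t_1\ }\cdots
$$
such that none of the composites $y_n:C\to C_n$ factorizes through $y_{n+1}$.
\end{defi}

The following result is Theorem P of \cite{Ba} applied to the additive category $\ct_{\aleph_0}$. See \cite{JL}, Appendix B for modules and \cite{Be}, 9.3 and \cite{Kr}, 2.10 for triangulated categories.

\begin{propo}\label{bass}
$\ct$ is pure semisimple if and only if it has no Bass sequence. In this case, the restricted Yoneda functor is an equivalence between $\ct$ and the finitely accessible category of flat functors $\ct_{\aleph_0}^{\rm op}\to\Ab$.
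\end{propo}

The derived limits $\Lim^n G_s$ of an inverse system of abelian groups over a directed poset are computed by the complex with terms $\prod_{s_0<\dots<s_n}G_{s_0}$ and the usual alternating differential $d$. They vanish for $n>0$ if the system is constant. For a directed system of modules $K_s$, over a ring or a small additive category, there is a spectral sequence
\begin{equation}\label{ss}
\Lim^p\Ext^q(K_s,F)\Longrightarrow\Ext^{p+q}(\operatorname{colim}K_s,F)
\end{equation}
(see \cite{J}, \S 4).

In the rest of this section, $\ct$ is triangulated. Then $\Ind_\lambda(\ct_\lambda)$ is the category of cohomological functors $\ct_\lambda^{\rm op}\to\Ab$ which send coproducts of fewer than $\lambda$ objects to products, and
$$
E=E_\lambda:\ct\to\Ind_\lambda(\ct_\lambda),\qquad EX=\ct(-,X)|_{\ct_\lambda}.
$$
Kernels, images and $\Ext$ groups of functors are always taken in the category of all additive functors $\ct_\lambda^{\rm op}\to\Ab$. There, $\Ind_\lambda(\ct_\lambda)$ is closed under extensions, kernels of epimorphisms and $\lambda$-directed colimits. We write $K(u)$ for the kernel of $Eu$.

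\begin{lemma}\label{ext}
Let $F\in\Ind_\lambda(\ct_\lambda)$.
\begin{enumerate}
\item If $Q=\bigoplus X_j$ with $X_j\in\ct_\lambda$ then $\Hom(EQ,F)=\prod FX_j$. In particular, $\ct(Q,X)\cong\Hom(EQ,EX)$ for each $X$.
\item If $u:X\to X'$ is in $\ct_\lambda$ then restriction from $EX$ to $K(u)$ induces an isomorphism $\coker Fu\cong\Hom(K(u),F)$.
\item If $u$ is a coproduct of morphisms of $\ct_\lambda$ then $\Ext^n(K(u),F)=0$ for $n>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $EQ$ is the directed union of the representable functors $E(\bigoplus_{j\in s}X_j)$ with $|s|<\lambda$.

If $u$ is in $\ct_\lambda$, the rotations of a triangle on $u$ form a projective resolution of $K(u)$. Since $F$ is cohomological, this gives both (2) and (3) for such $u$. For $u=\bigoplus_{j\in J}u_j$, the functor $K(u)$ is the directed union of the functors $K(\bigoplus_{j\in s}u_j)$ with $|s|<\lambda$. By \eqref{ss},
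$$
\Ext^n(K(u),F)=\Lim^n_s\prod_{j\in s}\coker Fu_j.
$$
This system is the product, over $j\in J$, of the systems coinduced from the elements $\{j\}$ of the index poset. Hence its higher limits vanish.
\end{proof}

\section{Heights}
In this section and in the next one, we fix a Bass sequence in $\ct$, with the notation of \ref{bassdef}.

Finite binary sequences $\nu$ will be called \textit{nodes} and elements $b$ of the Cantor space $\Omega=2^\omega$ \textit{branches}. The initial segment of $b$ of length $k$ is $b|k$. By Bernstein's construction, there is a partition
$$
\Omega=\Omega_0\sqcup\Omega_1\sqcup\Omega_2\sqcup\Omega_3
$$
such that each $\Omega_i$ meets each non-empty perfect set. \textit{Almost all} branches means all but countably many.

\begin{lemma}\label{bern}
Let $\cn$ be a set of nodes and let a finite set $a(\nu)$ be given for each node $\nu$. Call a branch $b$ good if $\bigcup_k a(b|k)$ is finite and $b|k\in\cn$ for all large $k$. If, for some $i$, all branches in $\Omega_i$ are good then almost all branches are good.
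\end{lemma}
\begin{proof}
The branches such that $|\bigcup_k a(b|k)|\leq m$ and $b|k\in\cn$ for all $k\geq m$ form a closed set. So the branches which are not good form a $G_\delta$ set missing $\Omega_i$. It contains no non-empty perfect set and thus it is countable (see \cite{Ke}, 13.6).
\end{proof}

We put
$$
U=\bigoplus_{n<\omega}C_n,\qquad A=\bigoplus_\nu C_{|\nu|}.
$$
A morphism from $A$ to a coproduct factorizes through countably many summands. Each branch $b$ gives an inclusion $\iota_b:U\to A$. Let $\tau=\id-t:U\to U$, where $t$ has the components $t_n$. A morphism $g:A\to X$, with components $g_\nu$, is $b$-\textit{summable} if $g\iota_b=z\tau$ for some $z:U\to X$. It means that $z_n=g_{b|n}+z_{n+1}t_n$ for all $n$. This is the case if $g_{b|n}=0$ for all large $n$. We say that $g$ is $\Omega_i$-\textit{summable} if it is $b$-summable for each $b\in\Omega_i$.

Let $\Phi_k(X)$ be the quotient of $\ct(C,X)$ by the morphisms factorizing through $y_{k+1}$. The functor $\Phi_k$ preserves coproducts and $y_k$ is non-zero in $\Phi_k(C_k)$. For $g:A\to X$ and a node $\nu$ of length $k$, we have the partial sum
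$$
\sigma_\nu(g)=\Big[\sum_{n\leq k}g_{\nu|n}y_n\Big]\in\Phi_k(X).
$$
It is additive in $g$ and natural in $X$. If $g\iota_b=z\tau$ then the sum telescopes and
\begin{equation}\label{sum}
\sigma_{b|k}(g)=[z_0y_0]\quad\text{for all }k.
\end{equation}

For an ordinal $\alpha$, let $V_\alpha$ be the tree of finite strictly decreasing sequences of ordinals less than $\alpha$. Its elements are called \textit{vertices}. The root $\emptyset$ has rank $\alpha$ and the rank of any other vertex $v$ is its last term. Deleting this term gives the vertex $v^-$, and $v$ is a \textit{child} of $v^-$.

\begin{defi}\label{height}
A \textit{link} in $X$ is a triple $(g,h,g')$ of morphisms $A\to X$ such that $g'$ is $\Omega_0$-summable, $h$ is $\Omega_1$-summable, $h-g'$ is $\Omega_2$-summable and $h-g$ is $\Omega_3$-summable.

A morphism $g:A\to X$ has \textit{height at least} $\alpha$ if there are morphisms $g_v,h_v:A\to X$ for $\emptyset\neq v\in V_\alpha$ such that, with $g_\emptyset=g$, each $(g_{v^-},h_v,g_v)$ is a link. These morphisms form a subgroup $G_\alpha(X)$ of $\ct(A,X)$.
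\end{defi}

Each $G_\alpha$ is a subfunctor of $\ct(A,-)$. For $\beta<\alpha$ we have $V_\beta\subseteq V_\alpha$ and so $G_\alpha\subseteq G_\beta$. The vertices beginning with $\beta$ form another copy of $V_\beta$. Thus each $g\in G_\alpha(X)$ belongs to a link $(g,h,g')$ with $g'\in G_\beta(X)$.

We now construct a generic morphism of height at least $\alpha$. Let $W_\alpha$ consist of the vertices $v\in V_\alpha$ and of a new symbol $v'$ for each $v\neq\emptyset$. For $v\neq\emptyset$, define elements of $\Z^{(W_\alpha)}$ by
$$
\ell_0(v)=v,\quad \ell_1(v)=v',\quad \ell_2(v)=v'-v,\quad \ell_3(v)=v'-v^-
$$
and put $\ell(v,b)=\ell_i(v)$ for $b\in\Omega_i$. Let $J_\alpha=(V_\alpha\setminus\{\emptyset\})\times\Omega$ and consider
$$
r_\alpha:U^{(J_\alpha)}\to D_\alpha=A^{(W_\alpha)}\oplus U^{(J_\alpha)}.
$$
On the summand $(v,b)$, it is given by $\ell(v,b)\otimes\iota_b$ to $A^{(W_\alpha)}$ and by $-\tau$ to the summand $(v,b)$. Let $\pi_\alpha:D_\alpha\to P_\alpha$ be the cone of $r_\alpha$ and
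$$
x_\alpha:A\to P_\alpha
$$
its restriction to the copy of $A$ indexed by the root. A morphism $D_\alpha\to X$ annihilating $r_\alpha$ is a family as in \ref{height} together with witnesses of summability. Hence $G_\alpha(X)$ consists precisely of the morphisms factorizing through $x_\alpha$. If $\lambda>2^{\aleph_0}$ and $\alpha<\lambda$ then $P_\alpha\in\ct_\lambda$.

The restriction of $\tau$ to finitely many summands is a split monomorphism. Thus $\tau$, and therefore $r_\alpha$, is a pure monomorphism. Consequently, every morphism $C\to P_\alpha$ lifts to $D_\alpha$.

\begin{lemma}\label{mono}
Let $\ct$ be triangulated and let $u:A\to A^{(\lambda)}$ be annihilated by $\bigoplus_{\beta<\lambda}x_\beta$. Then $u=0$.
\end{lemma}
\begin{proof}
The composite of $u$ with the inclusion $A^{(\lambda)}\to\bigoplus D_\beta$ of the root copies factorizes through $\bigoplus r_\beta$, and hence through its restriction to countably many summands $U$. Let $b_0,b_1,\dots$ be distinct branches including those which occur in the indices of these summands. It suffices to find, for each $\beta$, a retraction of $D_\beta$ onto the root copy of $A$ which annihilates $r_\beta$ on all summands $(v,b_m)$.

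Assign each node lying on some $b_m$ to the first such branch. All but finitely many nodes of $b_m$ are assigned to $b_m$. Let $e:A\to A$ be the projection onto the summands whose nodes are assigned to branches from $\Omega_3$. Then $e-\id$ is $b_m$-summable if $b_m\in\Omega_3$, and $e$ is $b_m$-summable otherwise. Put $g_\emptyset=\id$, put $h_v=e$ for the children $v$ of the root, and let all other $g_v$ and $h_v$ be zero. These morphisms satisfy the conditions of \ref{height} along every $b_m$, which gives the required retraction.
\end{proof}

Our aim is to show that $x_\alpha$ has height exactly $\alpha$. We fix $\alpha$ and omit it from the notation. Let $z^k:U\to C_k$ have as its $n$-th component the composite $C_n\to C_k$ for $n\leq k$ and $0$ for $n>k$. Then $z^k\tau$ is the projection onto $C_k$. For a node $\nu$ of length $k$, consider the morphism $D\to C_k^{(W)}$ which projects each copy of $A$ onto its summand $\nu$ and which, on the summand $(v,b)$, equals $\ell(v,b)\otimes z^k$ if $\nu=b|k$ and $0$ otherwise. It annihilates $r$. We choose its factorization through $\pi$,
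$$
\rho_\nu:P\to C_k^{(W)}.
$$
For $g:A\to P$, put
$$
\chi_\nu(g)=\Phi_k(\rho_\nu)\sigma_\nu(g)\in\Phi_k(C_k)^{(W)}.
$$
This is a finitely supported function on $W$. We say that it has \textit{type} $i$ if it is a sum of elements of the form $\ell_i(v)\otimes m$ with $m\in\Phi_k(C_k)$.

\begin{lemma}\label{type}
Let $g:A\to P$ be $\Omega_i$-summable. Then, for almost all branches $b$, the functions $\chi_{b|k}(g)$, $k<\omega$, are supported in one finite set and have type $i$ for all large $k$.
\end{lemma}
\begin{proof}
By \ref{bern}, it suffices to prove this for $b\in\Omega_i$. By \eqref{sum}, there is $z:C\to P$ with $\chi_{b|k}(g)=[\rho_{b|k}z]$ for all $k$. Lift $z$ to $D$. Since $C$ is compact, the lift involves only finitely many summands $C_n$ of $D$. This gives a common finite support. For large $k$, those summands which lie in $A^{(W)}$, or in a copy $(v,b')$ of $U$ with $b'\neq b$, do not contribute to $\rho_{b|k}z$. The remaining ones contribute elements of the form $\ell(v,b)\otimes m=\ell_i(v)\otimes m$.
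\end{proof}

The sets $\{v\}\cup\{w'\mid w^-=v\}$, $v\in V$, form a partition of $W$. Let $\chi^v_\nu(g)$ be the sum of the values of $\chi_\nu(g)$ over the block of $v$. We say that $v$ \textit{occurs in $g$ along} $b$ if $\chi^v_{b|k}(g)\neq0$ for infinitely many $k$. The \textit{support} $\supp g$ is the set of vertices occurring in $g$ along uncountably many branches. Since $\chi^\emptyset_\nu(x)=[y_k]\neq0$ for each node $\nu$ of length $k$, the root belongs to $\supp x$.

\begin{lemma}\label{child}
If $(g,h,g')$ is a link in $P$ and $v\in\supp g$ then some child of $v$ belongs to $\supp g'$.
\end{lemma}
\begin{proof}
Almost all branches $b$ satisfy the conclusion of \ref{type} for each of $g'$, $h$, $h-g'$ and $h-g$. Take such a branch and a large $k$, and write $\chi=\chi_{b|k}$. A function of type 3 has zero sum over every block, and a function of type 1 vanishes on $V$. Hence
$$
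\chi^v(g)=\chi^v(h)=\sum_{w^-=v}\chi(h)(w').
$$
A function of type 2 has zero sum over $\{w,w'\}$, and a function of type 0 vanishes outside $V$. Hence $\chi(h)(w')=\chi(g')(w)=\chi^w(g')$. Therefore
$$
\chi^v_{b|k}(g)=\sum_{w^-=v}\chi^w_{b|k}(g')
$$
for all large $k$, and the non-zero terms come from a finite set of vertices independent of $k$. So, if $v$ occurs in $g$ along $b$ then one of its children occurs in $g'$ along $b$. There are countably many nodes, and thus only countably many vertices occur in $g'$ along any branch at all. Consequently, some child of $v$ occurs in $g'$ along uncountably many branches.
\end{proof}

\begin{propo}\label{rank}
If $g\in G_\beta(P_\alpha)$ then each vertex in $\supp g$ has rank at least $\beta$. In particular, $x_\alpha$ does not factorize through $x_\beta$ for $\beta>\alpha$.
\end{propo}
\begin{proof}
We use induction on $\beta$. Let $v\in\supp g$ and $\gamma<\beta$. There is a link $(g,h,g')$ with $g'\in G_\gamma(P_\alpha)$. By \ref{child} and the induction hypothesis, $v$ has a child of rank at least $\gamma$. Thus the rank of $v$ exceeds each $\gamma<\beta$. The second claim follows because the root has rank $\alpha$.
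\end{proof}

\section{Pure resolutions}
In this section $\lambda>2^{\aleph_0}$, $P=P_\lambda$ and $x=x_\lambda$. Derived limits of the groups $G_\beta(X)$ are taken over $\beta<\lambda$.

\begin{lemma}\label{exact}
For $\beta<\lambda$, the functor $G_\beta$ takes $\lambda$-pure sequences to short exact sequences.
\end{lemma}
\begin{proof}
Let $Z'\to Q\to Z$ be $\lambda$-pure. Since $A$ and $P_\beta$ are in $\ct_\lambda$, only exactness in the middle needs an argument. Let $f:P_\beta\to Q$ be such that $fx_\beta$ vanishes in $Z$. The composite $P_\beta\to Z$ factorizes through the cone of $x_\beta$, which is in $\ct_\lambda$. Hence it has a lift $f':P_\beta\to Q$ with $f'x_\beta=0$. Then $f-f'$ factorizes through $Z'$ and $(f-f')x_\beta=fx_\beta$.
\end{proof}

\begin{lemma}\label{bound}
\begin{enumerate}
\item For each $f:X\to P$ with $X\in\ct_\lambda$, there is $\beta<\lambda$ such that $\emptyset\notin\supp fg$ for all $g\in G_\beta(X)$.
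\item Let $f:Q=\bigoplus X_j\to P$ and $g\in G_1(Q)$ have components $f_j:X_j\to P$ and $g_j:A\to X_j$. If $\emptyset\in\supp fg$ then $\emptyset\in\supp f_jg_j$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\alpha<\lambda$, the morphism $r_\alpha$ is the restriction of $r_\lambda$ to direct summands. Thus the inclusion $D_\alpha\to D_\lambda$ extends to a morphism $p_\alpha:P_\alpha\to P$ of cones. We claim that there is $\alpha<\lambda$ such that, for every $z:C\to X$, the morphism $fz$ lifts to $D_\alpha$.

For modules, $f$ factorizes through some $p_\alpha$ and the claim follows. In the triangulated case, the composite $X\to P\to\Sigma U^{(J_\lambda)}$ factorizes through some $\Sigma U^{(J_\gamma)}$ with $\gamma<\lambda$. This factorization is annihilated by $\Sigma r_\gamma$ and so it lifts to $f':X\to P_\gamma$. Then $f-p_\gamma f'$ lifts to $D_\lambda$, and hence to some $D_\alpha$ with $\gamma\leq\alpha<\lambda$. Since $f'z$ lifts to $D_\gamma$, the claim follows again.

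So, for each $g':A\to X$, all the functions $\chi_\nu(fg')$ are supported in $W_\alpha$. Therefore $\supp fg'$ contains no child of the root of rank at least $\alpha$. If $g'\in G_\alpha(X)$, it contains no child of the root at all, by \ref{rank}. Following \ref{child}, we can take $\beta=\alpha+1$.

(2) We have $\Phi_k(Q)=\bigoplus\Phi_k(X_j)$. Let $h:A\to Q$ be $\Omega_i$-summable. By \eqref{sum} and \ref{bern}, for almost all $b$, the elements $\sigma_{b|k}(h)$, $k<\omega$, are supported in one finite set of indices $j$. Since $g$ is the difference of an $\Omega_1$-summable and an $\Omega_3$-summable morphism, the same is true for $g$. Thus, for almost all $b$,
$$
\chi^\emptyset_{b|k}(fg)=\sum_j\chi^\emptyset_{b|k}(f_jg_j),
$$
where the sum is over a finite set independent of $k$. If the root occurs in $fg$ along such a branch, it occurs along it in some $f_jg_j$. Only countably many $g_j$ are non-zero, and the result follows.
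\end{proof}

\begin{theo}\label{dim}
Let $\lambda>2^{\aleph_0}$ and $\lambda\geq\aleph_n$. For each $\lambda$-pure resolution $Z_{k+1}\to Q_k\to Z_k$ of $Z_0=P$, we have
$$
\Lim^{n+1}G_\beta(Z_{n+1})\neq0,
$$
and $Z_{n+1}\to Q_n$ does not split.
\end{theo}
\begin{proof}
Let $\varepsilon:Q_0\to P$ and $\partial:Q_{k+1}\to Q_k$ be the resulting morphisms. Fix decompositions of the $Q_k$ into objects of $\ct_\lambda$. We give each summand a \textit{weight} less than $\lambda$. The weight of a summand $X$ of $Q_0$ is an ordinal $\beta$ provided by \ref{bound}(1) for $\varepsilon|_X$. If $X$ is a summand of $Q_{k+1}$, then $\partial|_X$ factorizes through fewer than $\lambda$ summands of $Q_k$, and the weight of $X$ is the supremum of their weights. Let $Q_k^\delta$ be the coproduct of the summands of weight less than $\delta$. Then $\partial$ maps $Q^\delta_{k+1}$ to $Q_k^\delta$. We regard $\ct(A,Q_k^\delta)$ as a subgroup of $\ct(A,Q_k)$.

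A $k$-\textit{staircase} consists of a set $S\subseteq\lambda$, whose order type is a regular cardinal at least $\aleph_k$, and of cochains $f_0,\dots,f_k$ on $S$ such that
$$
f_i(\beta_0,\dots,\beta_i)\in G_{\beta_0}(Q_i^{\sup S})
$$
and
$$
\varepsilon f_0(\beta)=x,\qquad \partial f_{i+1}=df_i\quad(i<k),\qquad df_k=0.
$$
We will show that there is none.

In a $0$-staircase, $f_0$ has a constant value $g$, which belongs to $G_\beta(Q_0^{\sup S})$ for all $\beta\in S$. Each summand $X_j$ of $Q_0^{\sup S}$ has weight less than some $\beta\in S$, and so $\emptyset\notin\supp\varepsilon_jg_j$. By \ref{bound}(2), the root is not in the support of $\varepsilon g=x$, which is false.

Consider a $k$-staircase with $k>0$. Since $\sup S$ has uncountable cofinality, each value of each $f_i$ factorizes through $Q_i^\beta$ for some $\beta\in S$. Construct an increasing sequence of length $\omega_{k-1}$ in $S$ by taking each term so large that it has this property for all the values at tuples of earlier terms. This is possible, and the set $S'$ of terms has an upper bound $\gamma\in S$, because the order type of $S$ is regular and greater than $\aleph_{k-1}$. Let $\delta=\sup S'$. On $S'$, the values of $f_i$ factorize through $Q_i^\delta$. Let $p:Q_k\to Q_k^\delta$ be the projection and define a cochain on $S'$ by
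$$
e(\beta_0,\dots,\beta_{k-1})=(-1)^k\,pf_k(\beta_0,\dots,\beta_{k-1},\gamma)\in G_{\beta_0}(Q_k^\delta).
$$
The equations $df_k(\beta_0,\dots,\beta_k,\gamma)=0$ give $de=pf_k=f_k$ on $S'$. Hence $d(f_{k-1}-\partial e)=0$. Since $\partial\partial=0$ and $\varepsilon\partial=0$, the cochains $f_0,\dots,f_{k-2},f_{k-1}-\partial e$ form a $(k-1)$-staircase on $S'$. By induction, no staircase exists.

Now, $x$ is a $0$-cocycle $\zeta_0$ of the system $G_\beta(Z_0)$. Given a $k$-cocycle $\zeta_k$ of $G_\beta(Z_k)$, use \ref{exact} to lift it to a cochain $f_k$ of $G_\beta(Q_k)$. Then $df_k$ is a $(k+1)$-cocycle $\zeta_{k+1}$ of $G_\beta(Z_{k+1})$. If $\zeta_{n+1}=de$ for a cochain $e$ of $G_\beta(Z_{n+1})$ then $f_0,\dots,f_{n-1},f_n-e$ is an $n$-staircase on $\lambda$. Thus $\zeta_{n+1}$ is not a coboundary. A retraction $p:Q_n\to Z_{n+1}$ would give $\zeta_{n+1}=d(pf_n)$.
\end{proof}

The $\lambda$-\textit{pure global dimension} of a ring is the supremum of the $\lambda$-pure projective dimensions of its right modules. For the rings treated in \cite{BS}, it was shown there to be greater than $1$.

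\begin{coro}\label{rings}
Let $\lambda>2^{\aleph_0}$ and let $R$ be a ring which is not right pure semisimple. If $\lambda\geq\aleph_n$ then the $\lambda$-pure global dimension of $R$ is greater than $n$. If $\lambda>\aleph_\omega$, it is infinite.
\end{coro}
\begin{proof}
Apply \ref{bass} and \ref{dim} to the category of $R$-modules.
\end{proof}

\section{Homotopy categories}
In this section, $\ct$ is a compactly generated triangulated category. For instance, it may be the homotopy category of a stable combinatorial model category having a set of compact generators.

\begin{propo}\label{vanish}
Let $\ct$ have a Bass sequence and let $\lambda>2^{\aleph_0}$.
\begin{enumerate}
\item If $E_\lambda$ is full then $\Lim^2G_\beta(X)=0$ for each $X$.
\item If $E_\lambda$ is essentially surjective then $\Lim^3G_\beta(X)=0$ for each $X$.
\end{enumerate}
\end{propo}
\begin{proof}
The subfunctors $K(x_\beta)$, $\beta<\lambda$, of $EA$ form an increasing chain. Let $I$ be its union. Following \ref{ext} and \eqref{ss}, for $n>0$,
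$$
\Ext^n(I,EX)\cong\Lim^n\big(\ct(A,X)/G_\beta(X)\big)\cong\Lim^{n+1}G_\beta(X).
$$
Let $\nabla:A^{(\lambda)}\to A$ be the codiagonal and consider
$$
g=\Big(\nabla,\bigoplus_{\beta<\lambda}x_\beta\Big):A^{(\lambda)}\to Q=A\oplus\bigoplus_{\beta<\lambda}P_\beta.
$$
Put $N=K(g)$ and $\tilde I=K(\bigoplus x_\beta)$. The image of $\tilde I$ under $E\nabla$ contains every $K(x_\beta)$. Conversely, an element $u$ of $\tilde I$ factorizes through some $A^{(\alpha)}$ with $\alpha<\lambda$. Since $x_\alpha$ factorizes through each $x_\beta$ with $\beta<\alpha$, we get $x_\alpha\nabla u=0$. Thus there is an exact sequence
$$
0\to N\to\tilde I\to I\to0.
$$
By \ref{ext}(3), $\Ext^n(\tilde I,EX)=0$ for $n>0$. So, in (1) it suffices to show that each $N\to EX$ extends to $EA^{(\lambda)}$, and in (2) that $\Ext^1(N,EX)=0$. Choose a triangle
$$
\Sigma^{-1}Q\xrightarrow{\ i\ }Y\xrightarrow{\ q\ }A^{(\lambda)}\xrightarrow{\ g\ }Q.
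$$
The morphism $q$ induces an epimorphism $\bar q:EY\to N$, which is the cokernel of $Ei$.

(1) Given $\varphi:N\to EX$, there is $f:Y\to X$ with $Ef=\varphi\bar q$. Then $E(fi)=0$, and so $fi=0$ by \ref{ext}(1). Hence $f=f'q$, and $Ef'$ extends $\varphi$.

(2) Consider an extension
$$
0\to EX\to N'\xrightarrow{\ p\ }N\to0.
$$
The pullback $F=EY\times_NN'$ is an extension of $EY$ by $EX$, so that it belongs to $\Ind_\lambda(\ct_\lambda)$. We can thus identify $F$ with $EZ$ for some object $Z$. By \ref{ext}(1), the morphism $(Ei,0):E\Sigma^{-1}Q\to F$ equals $Ej$ for some $j:\Sigma^{-1}Q\to Z$, and $j\circ\Sigma^{-1}g=0$. Hence $j=si$ for some $s:Y\to Z$. Let $s_1:EY\to EY$ and $s_2:EY\to N'$ be the components of $Es$. Both $\id-s_1$ and $s_2$ annihilate $Ei$. Therefore
$$
\id-s_1=\varphi\bar q,\qquad s_2=\psi\bar q
$$
for some $\varphi:N\to EY$ and $\psi:N\to N'$. From $ps_2=\bar qs_1$ we get $p\psi=\id-\bar q\varphi$.

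It remains to show that $\bar q\varphi=0$. Let $B\in\ct_\lambda$ and $u\in N(B)$. We regard $u$ as a morphism $B\to A^{(\alpha)}$ with $\alpha<\lambda$. Its fibre $m:B'\to B$ is in $\ct_\lambda$ and naturality gives $\varphi(u)m=\varphi(um)=0$. Hence $\varphi(u)=hu$ for some $h:A^{(\alpha)}\to Y$. The morphism $qh:A^{(\alpha)}\to A^{(\lambda)}$ is annihilated by $g$. By \ref{mono}, it vanishes on each copy of $A$. Thus $q\varphi(u)=0$, and $\psi$ splits the extension.
\end{proof}

\begin{theo}\label{main}
Let $\ct$ be a compactly generated triangulated category and $\lambda>2^{\aleph_0}$ a regular cardinal. The following conditions are equivalent:
\begin{enumerate}
\item $\ct$ is pure semisimple,
\item $\ct$ is accessible,
\item $\ct$ is concrete,
\item $E_\lambda$ is faithful,
\item $E_\lambda$ is full,
\item $E_\lambda$ is essentially surjective.
\end{enumerate}
If they hold then $E_\mu$ is an equivalence for every regular cardinal $\mu$.
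\end{theo}
\begin{proof}
Assume (1). Then $\ct$ is accessible by \ref{bass} and $E_\mu$ is fully faithful by \ref{ext}(1). Let $F\in\Ind_\mu(\ct_\mu)$. Its restriction to the compact objects is cohomological, hence flat, and so it is isomorphic to some $E_{\aleph_0}X$. Since $X$ is a retract of a coproduct of compact objects, \ref{ext}(1) extends this isomorphism to a morphism $E_\mu X\to F$. It is invertible because each object of $\ct_\mu$ is a retract of a coproduct of fewer than $\mu$ compact objects. Thus (1) implies the last assertion and all the other conditions. Each of (2) and (4) provides a set of generators and therefore implies (3).

Assume that (1) fails and fix a Bass sequence. Suppose that $\Gamma:\ct\to\Set$ is faithful. We argue as in \cite{F}. There is only a set of equivalence relations on $\Gamma A$. Hence there are ordinals $\alpha<\beta$ such that $\Gamma x_\alpha$ and $\Gamma x_\beta$ identify the same pairs of elements. Let $u:Y\to A$ be the fibre of $x_\beta$. Then $\Gamma x_\beta$ coequalizes $\Gamma u$ and $\Gamma0$, and thus so does $\Gamma x_\alpha$. Consequently $x_\alpha u=0$ and $x_\alpha$ factorizes through $x_\beta$, contrary to \ref{rank}. So (3) fails.

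Finally, $\lambda>2^{\aleph_0}$ implies $\lambda\geq\aleph_2$. By \ref{dim}, neither $\Lim^2G_\beta(Z_2)$ nor $\Lim^3G_\beta(Z_3)$ vanishes. Following \ref{vanish}, both (5) and (6) fail.
\end{proof}

\section{Spectra and spaces}
Multiplication by a prime on the sphere spectrum gives a Bass sequence, and so \ref{main} applies to spectra. In order to reach the remaining cardinals, and also spaces, we pass to abelian groups. Let $p$ be an odd prime.

\begin{lemma}\label{groups}
Let $\lambda$ be uncountable, $n\geq2$ and $\max(\lambda,2^{\aleph_0})\geq\aleph_{n-1}$. There are $\Z_{(p)}$-modules $L$, $M$ and a $\lambda$-directed family of submodules $L_s\subseteq L$ of cardinality less than $\lambda$, with union $L$, such that
$$
\Lim^n\Hom(L_s,M)\neq0.
$$
\end{lemma}
\begin{proof}
For any such family, consider the bar complex
$$
Q_k=\bigoplus_{s_0<\dots<s_k}L_{s_0},
$$
augmented to $L$. It is the $\lambda$-directed union of the contractible complexes given by $s_k\leq s$ and augmented to $L_s$. So it yields a $\lambda$-pure resolution of $L$, in which $Z_n$ is the kernel of $Q_{n-1}\to Q_{n-2}$. The complex $\Hom(Q_\bullet,M)$ computes $\Lim^*\Hom(L_s,M)$. For $M=Z_n$, the cocycle $Q_n\to Z_n$ is a coboundary only if $Z_n\to Q_{n-1}$ splits. We thus need a family for which it does not split.

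If $\lambda>2^{\aleph_0}$, we apply \ref{dim} to $\Z_{(p)}$-modules, with the Bass sequence given by multiplication by $p$. We take $L=P_\lambda$ and all its submodules of cardinality less than $\lambda$.

Let $\lambda\leq2^{\aleph_0}$. Choose a set $\Pi$ of $2^{\aleph_0}$ $p$-adic integers algebraically independent over $\Q$. Let $s$ range over the poset $S$ of non-empty subsets of $\Pi$ of cardinality less than $\lambda$ and put
$$
L_s=\Z_p\cap\Big(\Q+\sum_{\pi\in s}\Q\pi\Big).
$$
Since $L_s/\Z$ is $p$-divisible, each homomorphism $L_s\to\Z_p$ is the multiplication by the image $a$ of $1$. If its values are in $L_t$ and $\pi\in s$, then both $a$ and $a\pi$ are polynomials of degree at most $1$ in the elements of $t$. Hence $a$ is rational, and $\pi\in t$ unless $a=0$. Therefore $\Hom(L_s,L_t)$ is $\Z_{(p)}$ for $s\subseteq t$ and zero otherwise. Moreover, $\Hom(L_s,-)$ preserves direct sums of the modules $L_t$, because homomorphisms are determined by the image of $1$.

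It follows that $s\mapsto\Hom(L_s,Q_\bullet)$ is the standard projective resolution of the constant inverse system $\Z_{(p)}$ on $S$. If $Z_n\to Q_{n-1}$ splits, this system has projective dimension less than $n$. But $S$ has cofinality at least $2^{\aleph_0}\geq\aleph_{n-1}$. By Mitchell's theorem \cite{Mi}, on a directed set of cofinality at least $\aleph_{n-1}$, the constant system given by any non-zero ring has projective dimension at least $n$.
\end{proof}

The next result is due to Muro and Ravent\'os \cite{MR}. We include its short proof.

\begin{propo}\label{ch}
Let $\ct$ be triangulated and let a skeleton of $\ct_\lambda$ have at most $\aleph_1$ morphisms. Then $E_\lambda$ is essentially surjective.
\end{propo}
\begin{proof}
Let $F_0\in\Ind_\lambda(\ct_\lambda)$. Using \ref{ext}(1), choose exact sequences
$$
0\to F_{k+1}\to EQ_k\to F_k\to0,
$$
where the $Q_k$ are coproducts of objects of $\ct_\lambda$. The functor $F_0$ is flat, and flat functors on an additive category with at most $\aleph_1$ morphisms have projective dimension at most $2$ (see \cite{Si}). By \ref{ext}(3) with $u=0$, we get $\Ext^1(F_2,F_3)\cong\Ext^3(F_0,F_3)=0$. Since idempotents split in $\ct$, it follows that $F_2\cong EQ'$ for a retract $Q'$ of $Q_2$. The morphisms $EQ'\to EQ_1\to EQ_0$ come from morphisms $Q'\to Q_1\to Q_0$ with zero composite. The cone $Y$ of the first one has $EY\cong F_1$. The second one factorizes through a morphism $Y\to Q_0$, which induces the inclusion $F_1\to EQ_0$. Its cone represents $F_0$.
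\end{proof}

For pointed simplicial sets and an uncountable $\lambda$, we let $\Ho(\ck)_\lambda$ consist of the homotopy types having fewer than $\lambda$ cells. Then $\Ind_\lambda(\Ho(\ck)_\lambda)$ consists of the $\lambda$-filtered colimits of representable presheaves of sets. These functors satisfy the Mayer--Vietoris axiom and the wedge axiom for fewer than $\lambda$ summands.

\begin{theo}\label{spectra}
Let $\ck$ be the model category of spectra or of chain complexes of abelian groups, and let $\lambda$ be a regular cardinal. Then
\begin{enumerate}
\item $E_\lambda$ is full if and only if $\lambda=\aleph_0$,
\item $E_\lambda$ is essentially surjective if and only if $\lambda=\aleph_0$ or $\lambda=\aleph_1=2^{\aleph_0}$.
\end{enumerate}
For pointed simplicial sets and $\lambda$ uncountable, $E_\lambda$ is not full, and it is not essentially surjective unless $\lambda=\aleph_1=2^{\aleph_0}$.
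\end{theo}
\begin{proof}
The positive statements for $\lambda=\aleph_0$ are in \cite{A} and \cite{N1}. In both stable cases, a skeleton of $\Ho(\ck)_{\aleph_1}$ has at most $2^{\aleph_0}$ morphisms, so that \ref{ch} applies if $2^{\aleph_0}=\aleph_1$.

We prove the negative statements for the three categories together; for chain complexes, (1) is known from \cite{BS}. Let $\lambda$ be uncountable and let $K(L,n)$ denote the Eilenberg--Mac\,Lane object. In each of the categories, for $\Z_{(p)}$-modules $L$ and $M$, the group $[K(L,3),K(M,3+i)]$ is $\Hom(L,M)$, $\Ext(L,M)$ and $0$ for $i=0,1,2$ respectively. Here we use that $L/2L=0$. For $L=\bigcup L_s$ as in \ref{groups}, the objects $K(L_s,3)$ are in $\Ho(\ck)_\lambda$ and $EK(L,3)$ is the colimit of the $EK(L_s,3)$. Since $\Ext^n$ of abelian groups vanishes for $n\geq2$, the differentials
$$
d_2:\Lim^{n-2}\Ext(L_s,M)\to\Lim^n\Hom(L_s,M)
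$$
of \eqref{ss} are surjective for $n\geq2$.

Take $n=2$ in \ref{groups}. An element of $\Lim\Ext(L_s,M)$ on which $d_2$ is non-zero does not come from $\Ext(L,M)$. It is a natural transformation $EK(L,3)\to EK(M,4)$ which is not induced by a morphism.

Unless $\lambda=\aleph_1=2^{\aleph_0}$, we can take $n=3$ in \ref{groups}. We get a $1$-cocycle $e_{st}\in\Ext(L_s,M)$, $s<t$, which is not a coboundary. The objects $K(L_s,3)\times K(M,4)$ form a $\lambda$-directed diagram in $\Ho(\ck)$ with the transition morphisms
$$
(u,v)\mapsto(i_{st}u,\ v+e_{st}u),
$$
where $i_{st}$ is induced by the inclusion. Let $F$ be the colimit of the image of this diagram under $E$. It belongs to $\Ind_\lambda(\Ho(\ck)_\lambda)$.

Suppose that $F\cong EX$. Evaluation on spheres and their wedges shows that $\pi_3X=L$, $\pi_4X=M$ and that all other $\pi_iX$ are trivial. The Postnikov invariant of $X$ lies in $[K(L,3),K(M,5)]=0$. Hence there is a morphism $K(L,3)\to X$ inducing the identity on $\pi_3$. Its restrictions form a compatible family of elements
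$$
a_s\in F(K(L_s,3))=\operatorname*{colim}_{t\geq s}\big(\Hom(L_s,L_t)\times\Ext(L_s,M)\big).
$$
The first coordinate of $a_s$ is the inclusion. On pairs having this first coordinate, the transition maps are bijective. Thus $a_s$ is represented at the stage $s$ by a unique pair $(\id,b_s)$. Comparing $a_s$ with the restriction of $a_t$ at the stage $t$, we obtain $b_s+e_{st}=b_t|_{L_s}$. So $e$ is a coboundary, which is a contradiction.
\end{proof}

\begin{coro}
The continuum hypothesis is equivalent to the following statement. Every cohomological functor on countable spectra which sends countable wedges to products is represented by a spectrum.
\end{coro}
\begin{proof}
Take $\lambda=\aleph_1$ in \ref{spectra}(2).
\end{proof}

\begin{rem}
By \ref{spectra}, the assumption $\lambda>2^{\aleph_0}$ in \ref{main} cannot be weakened in ZFC to $\lambda\geq2^{\aleph_0}$. Above this bound, no large cardinal axiom can restore representability. This contrasts with the smallness condition on weak equivalences, which becomes automatic under Vop\v enka's principle (see \cite{R2}).

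The homotopy category of an arbitrary stable combinatorial model category is well generated (see \cite{R1}) but it may have no non-zero compact objects. We do not know whether conditions (2)--(6) of \ref{main} remain equivalent there for all sufficiently large $\lambda$.
\end{rem}

\end{document}
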